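\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}

\title{Basis divisors, local volumes, and\\ tangent cones of invertible singularities}
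\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the normalized volume minimization problem for all klt singularities defined by invertible polynomials, in every dimension, and for the non-isolated singularities obtained by deleting some of their monomials. The minimizer is always monomial. The local volume is therefore the minimum of an explicit function of the weights, and both steps of the stable degeneration, the second of which gives the metric tangent cone, are obtained by deleting monomials. The proof estimates basis divisors by lifting monomials through multiplier ideals along degenerations whose limits need not be klt.
\end{abstract}

\section{Introduction}

\subsection{Computing local volumes}

Let $y\in Y$ be an $n$-dimensional complex klt singularity. Its local volume, introduced by Li \cite{Li18}, is
$$
\hvol(y,Y):=\inf_v A_Y(v)^n\vol(v),
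$$
where $v$ runs over the valuations centered at $y$. The infimum is attained by a valuation that is unique up to scaling. This valuation degenerates $Y$ to a K-semistable Fano cone, which degenerates further to a unique K-polystable one \cite{Blum,Xu,XZ21,XZ25,LX18,LWX}. If the germ occurs on a Gromov--Hausdorff limit of K\"ahler--Einstein Fano manifolds, the last cone is its metric tangent cone \cite{DS,LWX}.

These theorems do not say what the minimizer is. For a hypersurface $\{f=0\}\subset\CC^{n+1}$ the obvious candidates come from weights $w\in\RR_{>0}^{n+1}$ on the coordinates. Put $|w|:=\sum w_i$, and let $w(f)$ be the least weight of a monomial of $f$. When the initial form of $f$ is irreducible, $w$ defines a valuation of normalized volume
\begin{equation}\label{Feq}
F(w):=\frac{\big(|w|-w(f)\big)^n\,w(f)}{w_0\cdots w_n}.
\end{equation}
Minimizing $F$ is elementary. The difficulty is to show that no other valuation does better. It is present even if $f$ is weighted homogeneous with an isolated singularity. In that case the given grading may be unstable \cite{GMSY}, and the minimizer can have irrational weights and an associated cone with non-isolated singularities.

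\subsection{Invertible singularities}

\begin{definition}
A \emph{chain--loop polynomial} in $x_0,\dots,x_n$ is a sum $f=\sum_{j\in J}m_j$, with $J\subset\{0,\dots,n\}$ nonempty, in which
$$
m_j=x_j^{e_j}x_{j^+}\quad\text{or}\quad m_j=x_j^{e_j},\qquad e_j\ge2,
$$
and the partially defined map $j\mapsto j^+$ is injective and has no fixed point. We write $E_j\in\ZZ_{\ge0}^{n+1}$ for the exponent vector of $m_j$. For $K\subset J$ we put $f_K:=\sum_{j\in K}m_j$ and $Y_K:=\{f_K=0\}\subset\CC^{n+1}$.
\end{definition}

When $J=\{0,\dots,n\}$ these are the sums of Fermat, chain and loop polynomials, that is, the invertible polynomials of Berglund--H\"ubsch \cite{BH} in the normal form of Kreuzer--Skarke \cite{KS}.

The minimizer has been found for several special families. Suspensions of the ADE singularities were studied by Li--Liu \cite{LL} and Li--Xu \cite{LX18,LX20}. Collins--Sz\'ekelyhidi \cite{CS} decided the stability of the threefolds defined by $uv+z^p+t^q$, $uv+z^p+zt^q$ and $uv+z^pt+zt^q$, using a torus action of complexity one. For Brieskorn--Pham polynomials, Liu--Sano--Tasin \cite{LST} gave a sharp stability criterion, following work of Boyer--Galicki--Koll\'ar \cite{BGK}. Their proof passes to a finite quotient that is a projective space with a hyperplane arrangement. For longer chains and loops there is in general neither a large torus nor such a quotient. Estimates for stability thresholds of weighted hypersurfaces, such as those in \cite{CFST}, concern the given grading and do not identify the minimizer when that grading is unstable.

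\subsection{Main result}

For $a\in\RR_{>0}^{n+1}$ write $a^{-1}:=(1/a_0,\dots,1/a_n)$, and put $\one:=(1,\dots,1)$.

\begin{definition}
A weight $a\in\RR_{>0}^{n+1}$ is \emph{balanced} for $f$ if $a(f)=1$, if $\mu:=(|a|-1)/n$ is positive, and if
\begin{equation}\label{baleq}
\one-\mu a^{-1}=\sum_{j\in J_0}c_jE_j\quad\text{with all }c_j\ge0,
\qquad\text{where } J_0:=\{j\in J:\langle a,E_j\rangle=1\}.
\end{equation}
The $E_j$ are linearly independent, so the $c_j$ are unique. We put $J_+:=\{j\in J_0:c_j>0\}$.
\end{definition}

\begin{theorem}\label{main}
Let $f$ be a chain--loop polynomial such that $Y=\{f=0\}$ is klt at the origin. Then $f$ has a unique balanced weight $a$, and the following hold.
\begin{enumerate}
\item The monomial valuation with weights $a$ minimizes the normalized volume, and
$$
\hvol(0,Y)=\min_{w\in\RR_{>0}^{n+1}}F(w)=\frac{(|a|-1)^n}{a_0\cdots a_n}.
$$
\item The K-semistable degeneration of $0\in Y$ is $Y_{J_0}$, with Reeb vector $a$.
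\item The K-polystable degeneration of $0\in Y$ is $Y_{J_+}$, with Reeb vector $a$.
\end{enumerate}
\end{theorem}

For instance, $x^2y+y^k+z^3+t^3=0$ has local volume $(13\sqrt{13}-35)/6$ for every $k\ge8$, and its tangent cone is the irregular cone $x^2y+z^3+t^3=0$ (Example \ref{ex2}). The theorem also gives the local volume of many other polynomials (Corollary \ref{deformcor}). We make no claim about arbitrary hypersurface singularities.

The proof bounds the vanishing order of the basis divisors of Fujita--Odaka \cite{FO} (see also \cite{BJ}). It uses two known devices: degeneration towards monomials, as in de Fernex--Ein--Musta\c t\u a \cite{dFEM}, and bases compatible with two filtrations, as in Abban--Zhuang \cite{AZ}. Our limits are usually unstable and often not even normal, so semicontinuity of log canonical thresholds does not suffice. Instead we show that a chosen monomial lies in a multiplier ideal on the limit, and lift it. The diagonal symmetries of $f$ leave so few possible lifts that their vanishing order can be controlled.

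Section \ref{prelim} contains background. The lifting argument is in Section \ref{degsec}. In Section \ref{estsec} we apply it repeatedly until only two monomials remain. Theorem \ref{main} is proved in Section \ref{volsec}.

\section{Preliminaries}\label{prelim}

Inequalities between vectors are meant in every coordinate. Valuations are nontrivial and quasi-monomial, and have a center on the affine variety in question (on one of its components, if it is reducible).

\subsection{Normalized volumes and Fano cones}

We refer to \cite{LX18,LWX} for log Fano cones and their special test configurations. We use the following results.
\begin{itemize}
\item[(F1)] A klt singularity has a minimizer of the normalized volume. It is quasi-monomial and unique up to scaling, hence invariant under automorphisms of the germ \cite{Blum,Xu,XZ21}.
\item[(F2)] The local volume is lower semicontinuous and constructible in $\mathbb Q$-Gorenstein families of klt singularities \cite{BL,Xu}.
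\item[(F3)] A log Fano cone is K-semistable if and only if its Reeb vector defines the minimizer. The associated graded ring of the minimizer of a klt singularity defines a K-semistable cone. A K-semistable cone has a unique K-polystable special degeneration \cite{LX18,XZ25,LWX}.
\item[(F4)] A log Fano cone is K-polystable if and only if it has a weak Ricci-flat K\"ahler cone metric with the given Reeb vector \cite{CS,LWX,Li21}.
\end{itemize}
Fact (F4) is needed only for part (3) of Theorem \ref{main}.

Suppose that a polynomial $g$ of order at least two has irreducible $w$-initial form $g_w$. Then the weight filtration on $\CC[x]/(g)$ has the domain $\CC[x]/(g_w)$ as its graded ring, so it is a valuation $v_w$. We have
\begin{equation}\label{monoeq}
\vol(v_w)=\frac{w(g)}{w_0\cdots w_n},\qquad A(v_w)=|w|-w(g).
\end{equation}
The first formula is read off from the Hilbert series. For the second, choose $i$ with $\partial_ig_w\ne0$. The other variables have algebraically independent initial forms, the canonical sheaf is generated by $\bigwedge_{l\ne i}dx_l/\partial_ig$, and $v_w(\partial_ig)=w(g)-w_i$.

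\subsection{Chain--loop polynomials}

Write $j=i^-$ if $j\in J$ and $j^+=i$, and call such $i,j$ \emph{neighbours}. Two of the $m_j$ share a variable exactly when their indices are neighbours. An index of $K\subset J$ is \emph{isolated in $K$} if it has no neighbour in $K$. A \emph{loop} is a cycle of the map $j\mapsto j^+$.

We call $K$ \emph{allowed} if $|K|\ge3$, or if $K$ consists of two indices that are not neighbours. Put $R_K:=\CC[x]/(f_K)$. For a valuation $v$ on $Y_K$, let $A(v)$ be the log discrepancy computed with the generator $\Omega=\operatorname{Res}(dx/f_K)$ of the dualizing sheaf. Thus $A(\operatorname{ord}_E)=1+\operatorname{ord}_E\Omega$, which makes sense even if $Y_K$ is not normal. Given $v$, we write
$$
w:=(v(x_0),\dots,v(x_n)),\qquad A_j(v):=A(v)-|w|+v(m_j)\quad(j\in K).
$$

\begin{lemma}\label{geomlem}
Let $K$ be allowed. Then $Y_K$ is reduced, and its intersection with $(\CC^*)^{n+1}$ is smooth and dense. If $|K|\ge3$, then $Y_K$ is normal. Moreover $A_j(v)\ge0$ for every $v$ and every $j\in K$. If $v$ is divisorial and $A_j(v)=0$, then the initial forms of the $x_i$ generate an $n$-dimensional subalgebra of $\gr_vR_K$.
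\end{lemma}

\begin{proof}
The matrix $(E_{ji})_{j,i\in K}$ is strictly diagonally dominant, hence invertible. So every nonempty partial sum of $f_K$ is smooth on the torus. No variable divides $f_K$, and the first claim follows.

For the same reason $Y_K$ is smooth where exactly one coordinate vanishes, so a divisor in its singular locus has the form $\{x_i=x_l=0\}$. But only $m_i$ and $m_l$ can lie in $(x_i,x_l)^2$. This gives normality for $|K|\ge3$.

Up to a nonzero constant,
$$
\Omega=\frac{x_0\cdots x_n}{m_j}\bigwedge_{l\in K\setminus\{j\}}d\log m_l\wedge\bigwedge_{i\notin K}d\log x_i.
$$
A wedge of logarithmic differentials has at most a simple pole along any divisor, so $A_j(v)\ge0$. If the pole occurs, then $w\ne0$, and the residue is a multiple of the wedge of $d\log$ of $n-1$ Laurent monomials of value zero. Their residues are therefore algebraically independent, which gives the last claim.
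\end{proof}

Let $T_K\subset(\CC^*)^{n+1}$ be the subgroup on which the characters $m_j$, $j\in K$, coincide. It acts on $Y_K$ and may be disconnected. Two monomials have the same $T_K$-character exactly when their ratio is $\prod_{j\in K}m_j^{p_j}$ with $p_j\in\ZZ$ and $\sum p_j=0$. The \emph{class} of $x^z$ is the set of monomials in $\CC[x]$ with the same $T_K$-character as $x^z$.

\begin{lemma}\label{classlem}
Suppose that $z_j\le e_j-1$ for all $j\in K$. Then every monomial in the class of $x^z$ has the form $x^z\prod_{i\in N}m_{i^-}/m_i$, where $N\subset K$ and every $i\in N$ satisfies:
\begin{enumerate}
\item[(i)] $z_i=e_i-1$ and $i^-\in K\setminus N$;
\item[(ii)] if $i^+$ is defined, then $z_{i^+}\ge1$ or $i^{++}\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the monomial as $x^z\prod m_j^{p_j}$ with $\sum p_j=0$, putting $p=0$ outside $K$. Let $N=\{i:p_i<0\}$. For $i\in N$, the exponent of $x_i$ is nonnegative, so
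$$
p_{i^-}\ge e_i|p_i|-z_i\ge|p_i|.
$$
The pairs $\{i,i^-\}$, $i\in N$, are disjoint. Hence $\sum p_j=0$ forces equality throughout, and forces all other $p_j$ to vanish. Equality means $p_i=-1$, $p_{i^-}=1$ and $z_i=e_i-1$. Finally, the exponent of $x_{i^+}$ is nonnegative only if $z_{i^+}\ge1$ or $p_{i^+}=1$.
\end{proof}

\subsection{Balanced weights}\label{balsec}

From here to the end of \S\ref{conesec} we assume that $a$ is balanced for $f$ and that
\begin{equation}\label{standing}
J=J_0=J_+.
\end{equation}
Degrees are taken with respect to $a$. Put $b:=\one-\mu a^{-1}$. With absent terms read as zero, we have
\begin{equation}\label{bceq}
b_i=e_ic_i+c_{i^-},\qquad e_ja_j+a_{j^+}=1\ \ (j\in J),\qquad \sum_jc_j=\langle a,b\rangle=1-\mu.
\end{equation}
Thus $b_i>0$, that is $a_i>\mu$, if $x_i$ occurs in $f$. Otherwise $a_i=\mu$.

Every $a_i$ is at most $1/2$. This is clear for $i\in J$, hence also for variables that do not occur. If $i=j^+\notin J$, then $b_i=c_j<b_j$, so $a_i<a_j$. Consequently
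\begin{equation}\label{smallc}
b_i\le1-2\mu,\qquad c_j\le\tfrac12-\mu,\qquad c_{j^-}+c_j\le\tfrac12(b_j+c_{j^-})\le\tfrac34(1-2\mu).
\end{equation}
In particular $|J|\ge3$. For $j\in J$ put
$$
C_j:=1-\frac{\mu}{e_ja_j}=\frac{e_j-1+b_j}{e_j}.
$$
Since $\frac12\le e_ja_j\le1$, we get
\begin{equation}\label{Ceq}
b_i\le1-2\mu\le C_j\le1-\mu\qquad\text{for all }i.
\end{equation}

We may and do also assume the following.
\begin{itemize}
\item[(N)] No $m_l$ with $l^-$ defined equals $x_l^2$, and every loop of length $2$ or $3$ has an exponent $e_j\ge3$.
\end{itemize}
Indeed, completing the square and rescaling turns $x_j^{e}x_l+x_l^2$ into $x_j^{2e}+x_l^2$, with new coefficients $c_j/2$ and $b_l/2$. The forms $x^2y+y^2x$ and $x^2y+y^2z+z^2x$ are linearly equivalent to Fermat cubics. (The second defines an elliptic curve with an automorphism of order three that has a fixed point.) Their new coefficients are $b_i/3$. These changes of coordinates preserve the grading and \eqref{standing}.

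\section{Basis divisors and degeneration}\label{degsec}

Let $K$ be allowed, and let $s_1,\dots,s_r$ be a basis of $T_K$-eigenvectors for the part of $R_K$ of degree at most $k$. The corresponding \emph{$k$-basis divisor} is
$$
D=\frac{\sum_i\dv(s_i)}{\sum_i\deg s_i}.
$$
Let $S_k(v)$ be the maximum of $v(D)$ over such bases. It is attained by any basis that is compatible with the filtration by $v$ in each eigenspace. Put
$$
Z_k(v):=nS_k(v)-\langle a^{-1},w\rangle-A(v)+|w|.
$$
For $K=J$, equations \eqref{baleq} and \eqref{bceq} give
\begin{equation}\label{betaeq}
A(v)-n\mu S_k(v)=\sum_{j\in J}c_jA_j(v)-\mu Z_k(v).
\end{equation}
Our aim is therefore to bound $Z_k$ by the $A_j$.

\begin{definition}
A vector $\gamma\in\RR_{\ge0}^K$ is a \emph{bound} on a set $\mathcal V$ of valuations on $Y_K$ if, for every $\eps>0$ and all sufficiently large $k$,
\begin{equation}\label{boundeq}
Z_k(v)\le\sum_{j\in K}\gamma_jA_j(v)+\eps|w|\qquad\text{for all }v\in\mathcal V.
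\end{equation}
If $\mathcal V$ consists of all valuations, we call $\gamma$ a bound for $K$.
\end{definition}

By Lemma \ref{geomlem}, a bound remains a bound when its entries are increased.

\begin{lemma}\label{baselem}
If $K=\{j,l\}$ is allowed, then $0$ is a bound for $K$.
\end{lemma}

\begin{proof}
Since $m_j$ and $m_l$ are coprime and $m_j=-m_l$ in $R_K$, each eigenspace is spanned by one monomial. Up to scalars, the only basis of eigenvectors consists of the monomials not divisible by $m_j$. Their exponents $u$ form the union of the slabs $\{u_i<E_{ji}\}$, whose overlaps are negligible as $k\to\infty$.

In degrees at most $k$, the $i$-th slab contains asymptotically the fraction $E_{ji}a_i$ of these exponents. On that slab the mean of $u_p/k$ tends to $1/((n+1)a_p)$ for $p\ne i$, and to $0$ for $p=i$. The mean degree is asymptotic to $kn/(n+1)$. So the sum of the exponents, divided by the sum of the degrees, tends to $(a^{-1}-E_j)/n$. Hence $Z_k(v)=-A_j(v)+o(1)|w|$, uniformly in $v$.
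\end{proof}

We need the restriction theorem for multiplier ideals (compare \cite[\S9.5]{Laz}) in a form that permits a non-normal divisor.

\begin{lemma}\label{liftlem}
Let $\cY\subset\CC^{n+1}\times\CC_\tau$ be a normal hypersurface whose fiber $Y_0$ over $\tau=0$ is reduced. Let $\cB$ be a nonnegative real combination of divisors of regular functions, none of which vanishes on a component of $Y_0$. Suppose that $g\in\cO(Y_0)$ satisfies
$$
A(u)+u(g)>u(\cB|_{Y_0})
$$
for every divisorial valuation $u$ on $Y_0$. Then $g$ is the restriction of an element of the multiplier ideal $\cJ(\cY,\cB)$.
\end{lemma}

\begin{proof}
Take a log resolution $\pi\colon\widetilde\cY\to\cY$ on which the strict transform $\widetilde Y_0$ is smooth. Put $L:=K_{\widetilde\cY/\cY}-\pi^*Y_0-\lfloor\pi^*\cB\rfloor$. Local vanishing gives $R^1\pi_*\cO(L)=0$, so
$$
\pi_*\cO(L+\widetilde Y_0)\longrightarrow\pi_*\cO_{\widetilde Y_0}(L+\widetilde Y_0)
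$$
is surjective. By adjunction, the hypothesis says that $g$ is a section of the target. The source is contained in $\cJ(\cY,\cB)$, because $\widetilde Y_0\le\pi^*Y_0$.
\end{proof}

We say that a valuation $v$ on $Y_K$ \emph{separates} $x^z$ if the monomials in the class of $x^z$ have pairwise distinct values.

\begin{prop}\label{stepprop}
Let $K'\subset K$ be allowed, with $|K|\ge3$, and let $\gamma$ be a bound for $K'$. Suppose that $z\in\ZZ_{\ge0}^{n+1}$ satisfies
\begin{equation}\label{roomeq}
a^{-1}+\sum_{j\in K'}\gamma_jE_j<(1+|\gamma|)(z+\one).
\end{equation}
Then $\gamma$, extended by zero, is a bound on the set of valuations on $Y_K$ that separate $x^z$.
\end{prop}

\begin{proof}
Put $\nu:=1/(1+|\gamma|)$. For small $\eps>0$ the vector
$$
Q:=z+\one-\nu\Big(a^{-1}+\sum\gamma_jE_j+\eps\one\Big)
$$
is positive. On either $Y_K$ or $Y_{K'}$, inequality \eqref{boundeq} is equivalent to
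\begin{equation}\label{equiveq}
n\nu S_k(v)+\langle Q,w\rangle\le A(v)+v(x^z).
\end{equation}
Fix $k$ so large that \eqref{equiveq} holds for every valuation on $Y_{K'}$.

Choose $\omega\in\ZZ^{n+1}$ such that $r_j:=\langle\omega,E_j\rangle$ is zero for $j\in K'$ and positive for $j\in K\setminus K'$. Take the positive $r_j$ general enough that monomials of degree at most $k$ with the same $T_K$-character and the same $\omega$-weight have the same $T_{K'}$-character. Consider
$$
\cY:=\Big\{\sum_{j\in K}\tau^{r_j}m_j=0\Big\}.
$$
The group $T_K\times\CC^*$ acts on $\cY$, the second factor with weights $\omega$ on $x$ and $-1$ on $\tau$. Over $\tau\ne0$ the family is $Y_K\times\CC^*$, and its central fiber is the reduced hypersurface $Y_{K'}$. So $\cY$ is normal.

Let $v$ be a valuation on $Y_K$ that separates $x^z$. In each $T_K$-eigenspace of degree at most $k$, choose a basis compatible both with $v$ and with the decreasing filtration by $\omega$-weight. The resulting basis divisor $D$ has $v(D)=S_k(v)$. The basis extends to $(T_K\times\CC^*)$-eigenfunctions on $\cY$, whose restrictions to $\tau=0$ are the $\omega$-initial forms. These are $T_{K'}$-eigenvectors and form a basis in degrees at most $k$. None of them vanishes on a component of $Y_{K'}$: either $Y_{K'}$ is a normal cone, or $|K'|=2$ and they are monomials. Thus
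$$
B:=n\nu D+\sum_iQ_i\dv(x_i)
$$
extends to an invariant divisor $\cB$ on $\cY$. Its restriction $B_0$ to $Y_{K'}$ has the same form, with a $k$-basis divisor of $Y_{K'}$ in place of $D$.

By \eqref{equiveq}, every divisorial valuation $u$ on $Y_{K'}$ satisfies $A(u)+u(x^z)\ge u(B_0)$. If $u(B_0)=0$, then the center of $u$ meets the torus, since $Q>0$, and so $A(u)>0$. Hence Lemma \ref{liftlem} applies to $x^z$ and $(1-\eta)\cB$ for every $\eta\in(0,1)$. It gives an element $x^z+\tau h'$ of $\cJ(\cY,(1-\eta)\cB)$.

This ideal is invariant, so we may take that element to be an eigenfunction with the character of $x^z$. Setting $\tau=1$, we obtain
$$
h=x^z+(\text{a combination of other monomials in the class of }x^z)\in\cJ(Y_K,(1-\eta)B).
$$
Since $v$ separates $x^z$, we have $v(h)\le v(x^z)$. Therefore $A(v)+v(x^z)\ge(1-\eta)v(B)$. Letting $\eta\to0$ gives \eqref{equiveq} for $v$.
\end{proof}

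It is convenient to normalize $\gamma$. A \emph{load} on $K$ is a vector $\la\in\RR_{>0}^K$ with $|\la|=1-\mu$. It is \emph{good on $\mathcal V$} if $\theta\la/\mu$ is a bound on $\mathcal V$ for some $\theta\in(0,1)$, and \emph{good} if it is good on all valuations. Goodness is an open condition on $\la$. A load that is good on finitely many sets is good on their union.

\begin{corollary}\label{movecor}
Let $K'\subset K$ be allowed, with $|K|\ge3$. Let $\la$ be a load on $K$, and let $\la'$ be a good load on $K'$ such that
\begin{equation}\label{fiteq}
\sum_{j\in K'}\la'_jE_j<z+b.
\end{equation}
Then $\la$ is good on the set of valuations that separate $x^z$ and satisfy $\sum\la'_jv(m_j)\le\sum\la_jv(m_j)$.
\end{corollary}

\begin{proof}
For $\gamma=\la'/\mu$, condition \eqref{roomeq} is \eqref{fiteq}. So it also holds for $\theta\la'/\mu$ with $\theta$ close to $1$, and Proposition \ref{stepprop} applies. As $|\la'|=|\la|$, the last hypothesis gives $\sum\la'_jA_j(v)\le\sum\la_jA_j(v)$.
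\end{proof}

\section{Vanishing order estimates}\label{estsec}

We will show that $c$ is a good load on $J$. The method is to move load onto a monomial of least value and to delete its neighbours. This is not possible when three consecutive monomials carry almost all of the load, so we treat that situation first.

\subsection{Three consecutive monomials}

\begin{lemma}\label{triplelem}
Let $1,2,3\in J$ be distinct, with $1^+=2$ and $2^+=3$. Suppose that $0<\la_i\le c_i$ for $i=1,2,3$, and that $\la_1+\la_2+\la_3\ge C_2$. Then $1$ and $3$ are not neighbours, and
$$
\la^*:=(\la_1,\ 1-\mu-\la_1-\la_3,\ \la_3)
$$
is a good load on $K=\{1,2,3\}$.
\end{lemma}

\begin{proof}
If the three indices formed a loop, then \eqref{bceq} would give $a_1+a_2+a_3\le1$ and $c_1+c_2+c_3=a_1+a_2+a_3-3\mu<C_2$. So $K'=\{1,3\}$ is allowed. By Lemma \ref{baselem}, every $\gamma\ge0$ is a bound for it.

Put $\alpha:=a_3$. Then $\alpha<\frac12$ by (N), $a_2\le(1-\alpha)/2$, and $C_2=1-\mu/(1-\alpha)$. From $2\la_3+\la_2\le b_3$ and $2\la_2+\la_1\le b_2$ we get
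$$
C_2\le\tfrac12b_3+\tfrac14b_2+\tfrac34\la_1\le\frac34-\frac{\mu}{2\alpha}-\frac{\mu}{2(1-\alpha)}+\frac34\la_1.
$$
Together with \eqref{smallc}, this gives
\begin{equation}\label{la1eq}
\frac12-\mu\ \ge\ \la_1\ \ge\ \frac13+\frac{2\mu}3\Big(\frac1\alpha-\frac1{1-\alpha}\Big)\ \ge\ \frac13.
\end{equation}
Hence $\mu\le\frac16$. Also $\la_3\ge C_2-\frac34(1-2\mu)\ge\frac14(1-2\mu)\ge\mu$.

Below we take $z_i$ large for every $i\notin K$. Then \eqref{roomeq} and \eqref{fiteq} need only be checked for $i=1,2,3$.

\smallskip
\emph{Valuations with $v(m_1)\le v(m_2)$.} Take $\la'=(1-\mu-\la_3,\la_3)$ on $K'$, and $(z_1,z_2,z_3)=(e_1-1,1,0)$. Since $a_2<\frac12$, we have $\la'_1\le1-2\mu<C_1$. Also $e_3\la_3<b_3$, so \eqref{fiteq} holds. By Lemma \ref{classlem}, $x^z$ is alone in its class. Corollary \ref{movecor} shows that $\la^*$ is good on these valuations.

\smallskip
\emph{Valuations with $v(m_1)>v(m_2)$.} Here $v(m_2)=v(m_3)$, because $m_1+m_2+m_3=0$. Thus $A_1>A_2=A_3$. Take $(z_1,z_2,z_3)=(e_1-1,e_2-1,e_3-2)$. By Lemma \ref{classlem}, the class of $x^z$ is contained in $\{x^z,x^zm_1/m_2\}$, so $v$ separates $x^z$. Since $1/a_2\le2e_2$, condition \eqref{roomeq} for $\gamma=(\gamma_1,\gamma_3)$ follows from
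\begin{equation}\label{threeeq}
\frac1{1-a_2}<1+\gamma_3,\qquad\gamma_1<2(|\gamma|-1),\qquad\frac1{e_3a_3}+\gamma_3<\frac{1+|\gamma|}2.
\end{equation}
We have $\gamma_1A_1+\gamma_3A_3=\gamma_1(A_1-A_3)+|\gamma|A_3$, while $\sum\la_j^*A_j=\la_1(A_1-A_3)+(1-\mu)A_3$. By Proposition \ref{stepprop}, it suffices to find $\gamma$ satisfying \eqref{threeeq} and
\begin{equation}\label{gaineq}
\mu\gamma_1<\la_1,\qquad\mu|\gamma|<1-\mu.
\end{equation}
Let $\eta>0$ be small.

If $\alpha\le\frac13$, take $\gamma=(4+\eta,1-\eta)$. Then \eqref{threeeq} holds because $a_2<\frac12$ and $e_3a_3\ge\frac12$. By \eqref{la1eq} we have $\la_1\ge\frac13+\mu$, hence $\mu\le\frac1{12}$ and $\la_1\ge5\mu$. This gives \eqref{gaineq}.

If $\alpha>\frac13$, then $e_3=2$ and $a_2<\frac13$. Take
$$
\gamma=\Big(1+\frac1{2\alpha}+\eta,\ 2-\frac1{2\alpha}-\eta\Big).
$$
Then $|\gamma|=3$, and \eqref{threeeq} holds because $1/(1-a_2)$ and $1/(2\alpha)$ are both less than $\frac32$. Using $\frac13\ge2\mu$ and $\alpha<\frac12$ in \eqref{la1eq}, we find
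$$
\la_1\ge\frac{2\mu}3\Big(1+\frac1\alpha\Big)>\mu\Big(1+\frac1{2\alpha}\Big).
$$
Since $\mu\le\frac16$, this gives \eqref{gaineq}.
\end{proof}

\subsection{The induction}

Call a load $\la$ on $K\subset J$ \emph{admissible} if $\la_j<C_j$ when $j$ is isolated in $K$, and $\la_j\le c_j$ otherwise. By \eqref{smallc} and \eqref{Ceq}, the load $c$ on $J$ is admissible, and every set that carries an admissible load is allowed.

\begin{prop}\label{goodprop}
Every admissible load is good.
\end{prop}

\begin{proof}
We use induction on $|K|$. The case $|K|=2$ is Lemma \ref{baselem}, so let $|K|\ge3$. We divide the valuations on $Y_K$ into finitely many sets, according to the set $M\subset K$ of indices at which $v(m_j)$ is least. Since $f_K=0$, we have $|M|\ge2$. For each $M$ we apply Corollary \ref{movecor}. We only move load onto indices in $M$, so $\sum\la_jv(m_j)$ does not increase.

We always put $z_i=1$ for the variables that do not occur in $f$. This does not affect classes, and it ensures \eqref{fiteq} at every variable that does not occur in $f_{K'}$. At the other variables we use three observations.
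\begin{itemize}
\item[(a)] If $j$ is isolated in $K'$ and $\la'_j<C_j$, then the factor $m_j/x_j$ in $x^z$ gives \eqref{fiteq} at the variables of $m_j$.
\item[(b)] If $j$ is isolated in $K'$ and $\la'_j<b_{j^+}$, then $\la'_j<C_j$ by \eqref{Ceq}, and the factor $x_j^{e_j-1}$ suffices.
\item[(c)] If $\la'_j<c_j$ for every $j\in K'$ such that $x_i$ divides $m_j$, then $z_i=0$ suffices.
\end{itemize}
Let $P$ be the product of the $m_j/x_j$ over the indices $j$ isolated in $K$. These indices never belong to the set $N$ of Lemma \ref{classlem}, and the variables of $P$ occur in no other monomial of $f_K$.

\smallskip
\emph{Case 1: every index of $M$ is isolated in $K$.} Choose distinct $j,l\in M$. Put $K'=\{j,l\}$ and $\la'_j=\la'_l=(1-\mu)/2$. If $j^+$ is undefined, then $C_j=1-\mu$. Otherwise $3\mu<2a_j+a_{j^+}\le1$, so $C_j\ge1-2\mu>(1-\mu)/2$. The same applies to $l$. By (a) we may take $x^z=P$, which is alone in its class.

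\smallskip
\emph{Case 2: $M$ contains a loop.} Number it cyclically as $1,\dots,L$. To \emph{merge} $l$ into $j$ means to add $\la_l$ to $\la_j$ and delete $l$.
\begin{itemize}
\item If $L=2$, use (N) to arrange $e_1\ge3$. Merge $2$ into $1$ and take $x^z=Px_1^{e_1-2}$. Inequality \eqref{fiteq} holds at $x_1$ and $x_2$, since $c_1+c_2<b_2$ and
$$
e_1(c_1+c_2)=b_1+(e_1-1)c_2<b_1+e_1-2.
$$
\item If $L=3$, then $\sum b_i=\sum(e_i+1)c_i>3\sum c_i$ by (N), the sums being over the loop. Arrange $b_2>c_1+c_2+c_3$. Merge $2$ and $3$ into $1$, and take $x^z=Px_1^{e_1-1}$.
\item If $L\ge4$, arrange $c_L\le c_2$, so that $c_L+c_1+c_2\le b_2$. Merge $L$ and $2$ into $1$. For $L=4$, take $x^z=Px_1^{e_1-1}$, and note that $e_3c_3<b_3$ and $c_3<b_4$. For $L\ge5$, also merge $4$ into $3$, take $x^z=Px_1^{e_1-1}x_3^{e_3-1}$, and note that $c_3+c_4<b_4$. In both cases move a little load from $1$ to $3$, so that the load at $1$ is less than $b_2$.
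\end{itemize}
Finally, move a much smaller amount of load from every other remaining index to $1$. By (a)--(c), the resulting load $\la'$ satisfies \eqref{fiteq}. It is admissible on a smaller set, hence good.

The monomial $x^z$ is alone in its class. For $L=2$ no index satisfies condition (i) of Lemma \ref{classlem}. For $L=3,4$ only the index $1$ does, and (ii) would force $3\in N$. For $L\ge5$ only $1$ and $3$ do, and (ii) would force $5\in N$. So Corollary \ref{movecor} applies.

\smallskip
\emph{Case 3: $M$ contains a non-isolated index, but no loop.} Following predecessors, we find a non-isolated $j\in M$ that has no predecessor in $M$. Let $\sigma$ be the total load on $j$ and its neighbours in $K$. Take $x^z=P\,m_j/x_j$.

We first check that $v$ separates $x^z$. In Lemma \ref{classlem}, $N$ is empty, $\{j\}$ or $\{j^+\}$. If $N=\{j^+\}$, then $e_{j^+}=2$, so $j^{++}$ is defined by (N). Condition (ii) then forces $j^{++}=j$, that is, $j^+=j^-$. Thus either $x^z$ is alone in its class, or $j^-\in K$ and the class consists of monomials $x^z(m_{j^-}/m_j)^p$ with $p\in\{-1,0,1\}$. Their values are distinct because $j^-\notin M$.

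Suppose that $\sigma<C_j$. Merge the neighbours of $j$ into $j$, and move a little load from every other index to $j$. The new load is admissible on a smaller set, and it satisfies \eqref{fiteq} by (a) and (c). So Corollary \ref{movecor} applies.

Suppose that $\sigma\ge C_j$. By \eqref{smallc} and \eqref{Ceq}, $j$ has two distinct neighbours in $K$. Relabel $(j^-,j,j^+)$ as $(1,2,3)$. Moving all other load to $2$ gives the load $\la^*$, which is good by Lemma \ref{triplelem}. Move a little more load from $1$ and $3$ to $2$, and call the result $\la'$. It is still good. Since $1-\mu-\sigma\le\mu<\frac12$, we may assume $\la'_2<\la_2+\frac12$. Therefore
$$
e_2\la'_2+\la'_1<b_2+e_2-1,\qquad e_3\la'_3+\la'_2<b_3+1.
$$
This is \eqref{fiteq} at $x_2$ and $x_3$. At the remaining variables it follows from (c). So Corollary \ref{movecor} applies again.
\end{proof}

By Proposition \ref{goodprop} and \eqref{betaeq}, there is $\theta<1$ such that every valuation on $Y_J$ satisfies
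\begin{equation}\label{keyeq}
A(v)-n\mu\limsup_kS_k(v)\ \ge\ (1-\theta)\sum_{j\in J}c_jA_j(v)\ \ge\ 0.
\end{equation}

\section{Local volumes}\label{volsec}

\subsection{The balanced cone}\label{conesec}

\begin{theorem}\label{conethm}
Under assumption \eqref{standing}, $W:=Y_J$ is klt, $\hvol(0,W)=F(a)$, and the Fano cone $(W,a)$ is K-polystable.
\end{theorem}

\begin{proof}
Since $|J|\ge3$, the cone $W$ is normal. Averaging the inequalities $A_j(v)\ge0$ with weights $c_j$ gives $A(v)\ge|w|-\langle b,w\rangle/(1-\mu)$. By \eqref{smallc} this is positive if $w\ne0$. If $w=0$, the center of $v$ meets the smooth locus. Hence $W$ is klt.

Let $v$ be the minimizer at the origin. It is $T_J$-invariant by (F1), so a basis computing $S_k(v)$ is compatible with $v$ on the whole part of $R_J$ of degree at most $k$. The number of basis elements of value less than $t$ is at most the colength of $\{v\ge t\}$, which is $(1+o(1))\vol(v)t^n/n!$. So the $i$-th smallest value is at least $(1-o(1))(n!\,i/\vol(v))^{1/n}$. The $i$-th smallest degree is $(1+o(1))(n!\,i/\vol(v_a))^{1/n}$. Therefore
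$$
\liminf_kS_k(v)\ge\big(\vol(v_a)/\vol(v)\big)^{1/n}.
$$
Now \eqref{keyeq} and \eqref{monoeq} give $A(v)^n\vol(v)\ge(n\mu)^n\vol(v_a)=F(a)$. Thus $v_a$ is the minimizer, and $(W,a)$ is K-semistable by (F3).

Write $T_J=T^\circ\times\Gamma$, with $T^\circ$ a torus and $\Gamma$ finite. Consider a $T_J$-equivariant special test configuration of $(W,a)$ with vanishing Futaki invariant. After a twist by a cocharacter of $T^\circ$, it is induced by a $T_J$-invariant divisorial valuation $v$ centered at the origin. The twist does not change the Futaki invariant, since $(W,a)$ is K-semistable.

The Futaki invariant is the derivative at $a$ of the normalized volume on the central fiber, in the direction of the grading by $v$. This is a positive multiple of $A(v)-n\mu\lim_kS_k(v)$. By \eqref{keyeq}, all the $A_j(v)$ vanish. Hence the values $v(m_j)$ are equal, so $w$ lies in the Lie algebra of $T^\circ$ and grades $R_J$. By Lemma \ref{geomlem}, the natural map $R_J=\gr_wR_J\to\gr_vR_J$ has an $n$-dimensional image. It is injective because $R_J$ is a domain of dimension $n$. Thus $v=v_w$, and the test configuration is a product.

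It remains to remove the finite group. Give $W/\Gamma$ its branch divisor. By base change and normalization, each $T^\circ$-equivariant special test configuration of this log Fano cone lifts to a $T_J$-equivariant special test configuration of $W$, with proportional Futaki invariant. So $W/\Gamma$ is K-polystable. By (F4) it has a weak Ricci-flat K\"ahler cone metric. This metric pulls back to $W$, and (F4) shows that $(W,a)$ is K-polystable.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We now drop assumption \eqref{standing}.

\begin{lemma}\label{existlem}
If $Y$ is klt at the origin, then $F$ attains its minimum. Every minimum point $a$, scaled so that $a(f)=1$, is balanced.
\end{lemma}

\begin{proof}
By inversion of adjunction, $(\CC^{n+1},Y)$ is plt near the origin. Also no variable divides $f$, since $Y$ is normal there. Hence the rational piecewise linear function $|w|-w(f)$ is positive on $\RR_{\ge0}^{n+1}\setminus\{0\}$.

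Restrict $F$ to the simplex $|w|=1$, and let $w$ tend to a boundary point. Note that $w(f)\ge2\min w_i$. If two coordinates tend to zero, or if $w(f)$ does not tend to zero, then $F(w)\to\infty$. Otherwise $\liminf F(w)\ge2n^n$, by the inequality of arithmetic and geometric means. On the other hand, if $d\in[2,n]$ is the multiplicity of $f$, then $F(\one)=d(n+1-d)^n\le2(n-1)^n$. So the minimum is attained.

Let $a$ be a minimum point with $a(f)=1$, and put $b=\one-\mu a^{-1}$. The one-sided derivative of $\mu\log F$ at $a$ in a direction $u$ is
$$
\langle b,u\rangle-(1-\mu)\min_{j\in J_0}\langle E_j,u\rangle,
$$
and it is nonnegative for every $u$. If $\mu\ge1$, it follows that $b=(1-\mu)E_j$ for each $j\in J_0$. This is impossible, since $b_j\le1-\mu e_j<(1-\mu)e_j$. So $\mu<1$. By the separation theorem, $b/(1-\mu)$ lies in the convex hull of the $E_j$, $j\in J_0$.
\end{proof}

Let $a$ be any balanced weight. Then $f_{J_+}$ satisfies \eqref{standing}, so $|J_0|\ge|J_+|\ge3$. By Lemma \ref{geomlem}, $Y_{J_0}$ is a normal cone, so the initial form $f_{J_0}$ is irreducible. Thus $v_a$ is a valuation on $Y$, and its normalized volume is $F(a)$.

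A diagonal one-parameter subgroup degenerates $Y$ to $Y_{J_+}$, as in the proof of Proposition \ref{stepprop}. By (F2) and Theorem \ref{conethm},
$$
F(a)\ge\hvol(0,Y)\ge\hvol(0,Y_{J_+})=F(a).
$$
So $v_a$ is the minimizer. Since $v_a(x_i)=a_i$, fact (F1) shows that there is at most one balanced weight. By Lemma \ref{existlem} there is one, and it minimizes $F$. This proves (1).

Part (2) follows from (F3), because $\gr_{v_a}\cO(Y)=R_{J_0}$. Finally, a diagonal one-parameter subgroup gives a special degeneration of $(Y_{J_0},a)$ to $(Y_{J_+},a)$. The latter is K-polystable by Theorem \ref{conethm}, and the uniqueness in (F3) gives (3). \qed

\subsection{Consequences and examples}

\begin{corollary}\label{deformcor}
Let $f$ and $a$ be as in Theorem \ref{main}. Let $\mathcal S$ be a finite set of monomials of order at least two and $a$-weight at least one that contains every $m_j$, $j\in J_+$. For a general linear combination $g$ of the elements of $\mathcal S$, the singularity $0\in\{g=0\}$ is klt, its minimizer is $v_a$, and its local volume is $F(a)$.
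\end{corollary}

\begin{proof}
The family contains $f_{J_+}$. So the general member is klt and has irreducible initial form. Its local volume is at least $F(a)$ by (F2), and at most $F(a)$ by \eqref{monoeq}.
\end{proof}

\begin{example}
Let $f=\sum_{i=0}^nx_i^{e_i}$, with $e_0\le\dots\le e_n$ and $\sum1/e_i>1$. Then $J_+=\{0,\dots,s-1\}$ for some $s\ge3$, and the other variables have weight $\mu$. Thus
$$
\mu=\frac1{s-1}\Big(\sum_{i<s}\frac1{e_i}-1\Big),\qquad\hvol(0,Y)=n^n\mu^{s-1}e_0\cdots e_{s-1}.
$$
The number $s$ is determined by $1/e_{s-1}>\mu\ge1/e_s$, where the second inequality is omitted if $s=n+1$. This case can also be deduced from \cite{LST}. For $x^2+y^2+z^2+t^k$ with $k\ge4$ we recover the known value $27/2$.
\end{example}

\begin{example}\label{ex2}
Let $f=x^2y+y^k+z^3+t^3$, with $k\ge2$. Consider the weights
$$
a=\Big(\frac{1-q}2,\ q,\ \frac13,\ \frac13\Big),\quad q\ge\frac1k,\qquad\text{for which}\quad\mu=\frac{1+3q}{18},\quad F(a)=\frac{(1+3q)^3}{12q(1-q)}.
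$$
For $q=1/k$, the coefficient of $y^k$ in \eqref{baleq} has the sign of $8k-k^2-3$, and the other coefficients are positive. So for $k\le7$ the singularity is its own K-polystable degeneration, with local volume $(k+3)^3/(12k(k-1))$.

For $k\ge8$ the balanced weight has $q=(4-\sqrt{13})/3$. The minimizer has rational rank two, and the local volume is
$$
\frac{13\sqrt{13}-35}{6}.
$$
Both degenerations are the cone $x^2y+z^3+t^3=0$, which is singular along a line.
\end{example}

\end{document}
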